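\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\LL{\mathscr{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\gep}{\varepsilon}

\title{One big jump or a collective deviation:\\ a short proof in the domain of attraction of the normal law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Berger, Birkner and Yuan considered sums of i.i.d.\ random variables that are attracted to the normal law and have an intermediate regularly varying right tail. They split a large deviation, integral or local, into a collective part and a one-big-jump part, and they described the conditional law of the summands. We give a short proof of their theorem. The integral and local statements follow together from the uniform integrability of a single random variable, which comes from an elementary Chernoff bound. The collective part is then computed from one Taylor expansion of a truncated Laplace transform. This also proves Rozovskii's formula, which the original argument quotes, and does so under intermediate instead of extended regular variation.
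\end{abstract}

\section{Introduction}

Consider independent copies $\xi_1,\xi_2,\ldots$ of a non-degenerate real random variable $\xi$, with distribution function $F$ and tail $\overline F=1-F$, and put
\[
S_n:=\xi_1+\cdots+\xi_n,\qquad M_n:=\max_{1\le i\le n}\xi_i .
\]
We ask how $M_n$ and the other summands behave when $S_n$ lies far above its mean.

Throughout, $\xi$ belongs to the domain of attraction of the normal law. By \cite[Ch.~XVII.5]{F71}, this means that $\mu:=\E[\xi]$ is finite and that $\sigma^2(y):=\E[(\xi-\mu)^2\ind_{\{|\xi-\mu|\le y\}}]$ is slowly varying at infinity. The variance may be infinite. One then has
\begin{equation}\label{eq:feller}
\P(|\xi-\mu|>y)=o\big(y^{-2}\sigma^2(y)\big)\qquad\text{as }y\to\infty .
\end{equation}
Moreover $(S_n-b_n)/a_n$ converges in distribution to a standard normal variable, where $b_n:=n\mu$ and $a_n\to\infty$ is any sequence with $n\sigma^2(a_n)\sim a_n^2$. We fix such a sequence, and write $\Phi$ for the standard normal distribution function and $\overline\Phi:=1-\Phi$.

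\subsection*{The one-big-jump phenomenon}

A deviation of size $x_n\gg a_n$ can be produced by a small shift of all the summands, or by one summand of size about $x_n$. The two mechanisms compete.

\begin{example}
Let $\xi$ have mean zero, variance one and a finite moment of some order larger than $2$, and let $\overline F$ be regularly varying of index $-\beta<-2$. Then, see \cite[Thm.~1.9]{N79},
\[
\P(S_n\ge x)\sim\overline\Phi(x/\sqrt n)+n\overline F(x)\qquad\text{uniformly in }x\ge\sqrt n .
\]
The second term takes over when $x$ is near $\sqrt{(\beta-2)n\log n}$.
\end{example}

Rozovskii \cite{R90} extended this formula to infinite variance, and Doney \cite{D01} proved a local version. Denisov, Dieker and Shneer \cite{DDS08} developed a general theory of the range in which the big jump dominates, and Armend\'ariz and Loulakis \cite{AL09,AL11} found the conditional law of the summands in that range. Berger, Birkner and Yuan \cite{BBY} then described all the regimes $x_n\gg a_n$, including the transition, for both integral and local deviations.

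Our purpose is to prove their theorem simply. The starting point is that, given the other summands, a largest summand which exceeds a level $r$ and brings the sum above $x$ must be at least
\[
V:=\max\{x-S_{n-1},\,M_{n-1},\,r\}.
\]
Typically $V\approx x$, and a Chernoff bound shows that $x/V$ has an exponential tail, uniformly in~$n$. The tail of $\xi$ varies at most polynomially, so the atypical values of $V$ do not contribute. This observation gives the upper bound in both the integral and the local case. The rest follows from the usual lower bound.

\section{Main results: the big jump and the collective term}

Results of \cite{BBY} are numbered here as in the arXiv version.

\subsection{The assumptions and Rozovskii's condition}

An eventually positive measurable function $f$ is \emph{intermediate regularly varying} if
\begin{equation}\label{eq:irv}
\lim_{\lambda\downarrow1}\liminf_{y\to\infty}\frac{f(\lambda y)}{f(y)}
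=\lim_{\lambda\downarrow1}\limsup_{y\to\infty}\frac{f(\lambda y)}{f(y)}=1 .
\end{equation}
This is implied by regular variation and by extended regular variation. Given a positive sequence $(x_n)$, we treat two settings at once.

\medskip\noindent
\textbf{Integral setting.} The tail $\overline F$ satisfies \eqref{eq:irv}. We put
\[
E_n:=\{S_n-b_n\ge x_n\},\qquad p_n:=n\overline F(x_n).
\]
\textbf{Local setting.} Both $\xi$ and $x_n$ are integer valued, $y\mapsto\P(\xi=\lfloor y\rfloor)$ satisfies \eqref{eq:irv}, and
\begin{equation}\label{eq:mono}
\sup_{z\ge y}\P(\xi=z)\le C\,\P(\xi=y)\qquad\text{for all large integers }y.
\end{equation}
We put
\[
E_n:=\{S_n-\lfloor b_n\rfloor=x_n\},\qquad p_n:=n\P(\xi=x_n).
\]

The two mechanisms are separated by the threshold $r_n:=r(n/x_n)$ of \cite{BBY}. Here $r:(0,\infty)\to\R_+$ is bounded on bounded sets,\footnote{This is tacit in \cite{BBY}, where $r_n=O(1)$ is used when $\liminf x_n/n>0$.} and satisfies $r(t)\to\infty$ and $r(t)/\sigma^2(r(t))\sim t$ as $t\to\infty$.

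Finally, let $q(y):=y^2\overline F(y)/\sigma^2(y)$, which tends to $0$ by \eqref{eq:feller}, and set $L_n:=|\log q(a_n)|$ and $\omega_n:=a_n/\sqrt{L_n}$. \emph{Rozovskii's condition} reads
\begin{equation}\label{eq:R}
nF(-\omega_n)\to0\qquad\text{and}\qquad n\sigma^2(\omega_n)=a_n^2+o(\omega_n^2).
\end{equation}
It is assumed only where we say so.

\subsection{First set of results: the big jump and conditional laws}

The first statement corresponds to \cite[Props.~2.8 and 2.16]{BBY}.

\begin{proposition}\label{prop:jump}
In either setting, if $x_n/a_n\to\infty$, then
\[
\P(E_n,\,M_n>r_n)\sim p_n .
\]
The event $\{M_n>r_n\}$ may be replaced by $\{M_n\ge x_n\}$ in the integral setting, and by $\{|M_n-x_n|\le\gep x_n\}$, for any $\gep\in(0,1)$, in the local setting. If $\liminf x_n/n>0$, then $\P(E_n)\sim p_n$.
\end{proposition}

Let $R_n\in\R^{n-1}$ be what remains of $(\xi_1,\ldots,\xi_n)$ after deleting a coordinate of largest absolute value, with any rule for ties. Let $\nu_n:=\LL(\xi)^{\otimes(n-1)}$, where $\LL$ stands for the law, and let $\dtv$ be the total variation distance. The main theorem is the following \cite[Thms.~2.10 and 2.19]{BBY}.

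\begin{theorem}[One-big-jump phenomenon]\label{thm:main}
In either setting, if $x_n/a_n\to\infty$, then
\begin{align}
\dtv\big(\LL(R_n\mid E_n,\,M_n>r_n),\,\nu_n\big)&\longrightarrow0,\label{eq:tv0}\\
\dtv\big(\LL(R_n\mid E_n,\,M_n\le r_n),\,\nu_n\big)&\longrightarrow1,\label{eq:tv1}
\end{align}
the second limit being taken along those $n$ for which the conditioning event has positive probability. If moreover $p_n/\P(E_n)\to s\in[0,1]$, then
\begin{equation}\label{eq:tvs}
\dtv\big(\LL(R_n\mid E_n),\,\nu_n\big)\longrightarrow1-s .
\end{equation}
In the integral setting and under \eqref{eq:R}, this $s$ is given by
\begin{equation}\label{eq:s}
s=\lim_{n\to\infty}\frac{n\overline F(x_n)}{n\overline F(x_n)+\overline\Phi(x_n/a_n)} .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:hyp}
In \cite{BBY}, formula \eqref{eq:s} also requires extended regular variation, which we do not need. Condition \eqref{eq:mono} is the main assumption of the local part of \cite{BBY}, together with \eqref{eq:irv}, and it enters their proof of \eqref{eq:tv0}. It is not repeated in the first half of their Theorem~2.19, but \eqref{eq:tv0} is false without it, see Example~\ref{ex:mono}. Our proof of \eqref{eq:tv1} uses neither \eqref{eq:irv} nor \eqref{eq:mono}.
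\end{remark}

\subsection{Second set of results: the collective term}

Define
\[
H(t):=\sup_{\lambda>0}\Big\{\lambda t-\log\E\big[e^{\lambda(\xi-\mu)}\ind_{\{\xi\le r_n\}}\big]\Big\},
\qquad \psi(t):=e^{t^2/2}\,\overline\Phi(t).
\]
The next statement corresponds to \cite[Props.~2.4, 2.15 and Lem.~2.6]{BBY}. It needs no assumption on the right tail.

\begin{proposition}\label{prop:coll}
Assume that $x_n\ge a_n$ and $x_n/n\to0$. Then $nH(x_n/n)\sim x_n^2/(2n\sigma^2(r_n))$ and
\begin{equation}\label{eq:collint}
\P(S_n-b_n\ge x_n,\,M_n\le r_n)\sim\psi\big(\sqrt{x_n/r_n}\,\big)\,e^{-nH(x_n/n)} .
\end{equation}
If $\xi$ and $x_n$ are integer valued and $\xi$ has maximal span $1$, then
\begin{equation}\label{eq:collloc}
\P(S_n-\lfloor b_n\rfloor=x_n,\,M_n\le r_n)\sim\frac{e^{-nH(x_n/n)}}{\sqrt{2\pi n\sigma^2(r_n)}} .
\end{equation}
\end{proposition}

Since $\psi(t)\sim1/(t\sqrt{2\pi})$ at infinity, the prefactor in \eqref{eq:collint} is equivalent, when $x_n/a_n\to\infty$, to the prefactor $\frac{a_n}{x_n}\sqrt{\sigma^2(r_n)/(2\pi\sigma^2(a_n))}$ of \cite{BBY}. Under \eqref{eq:R} the collective term becomes explicit.

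\begin{theorem}[Rozovskii's formula]\label{thm:roz}
Assume that $\overline F$ satisfies \eqref{eq:irv} and that \eqref{eq:R} holds. Then
\begin{equation}\label{eq:roz}
\P(S_n-b_n\ge x)\sim\overline\Phi(x/a_n)+n\overline F(x)\qquad\text{uniformly in }x\ge a_n .
\end{equation}
If in addition we are in the local setting, with $x_n/a_n\to\infty$ and $x_n=O(a_n\sqrt{L_n})$, then
\begin{equation}\label{eq:rozloc}
\P(S_n-\lfloor b_n\rfloor=x_n)\sim a_n^{-1}\Phi'(x_n/a_n)+n\P(\xi=x_n).
\end{equation}
\end{theorem}

Formula \eqref{eq:s} is immediate from \eqref{eq:roz}. Under extended regular variation, \eqref{eq:roz} is the sufficiency half of \cite[Thm.~6]{R90}. The authors of \cite{BBY} expect that theorem to persist under \eqref{eq:irv}, and they point to \cite{R94} for a related extension. We do not consider the necessity half, which plays no role in Theorem~\ref{thm:main}.

\subsection{Organisation of the rest of the paper}

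Section~\ref{sec:comments} compares the argument with earlier ones. Section~\ref{sec:jump} proves Proposition~\ref{prop:jump} and \eqref{eq:tv0}--\eqref{eq:tvs}. Section~\ref{sec:coll} proves Proposition~\ref{prop:coll} and Theorem~\ref{thm:roz}, hence \eqref{eq:s}. The appendix discusses the assumptions on the right tail.

\section{Further comments and relation to earlier proofs}\label{sec:comments}

\paragraph{What is simplified.}
The proof of Proposition~\ref{prop:jump} in \cite{BBY} divides the range of $M_n$ into four zones, or five in the local case. One zone is cut dyadically and handled with a Fuk--Nagaev inequality. The zone next to $r_n$ requires the tilted measure and the estimate of its entropy. The conditional laws are then derived by two different arguments in the two settings, and \eqref{eq:s} is taken from \cite{R90}. The approach of \cite{DDS08}, which covers many more distributions, expands according to the number of summands above a truncation level and also treats the two settings separately.

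Here the zones are replaced by the single estimate \eqref{eq:Utail}, the two settings share one proof, and \eqref{eq:tv0}--\eqref{eq:tvs} need no change of measure. For the collective term, the moments of the tilted law, the saddle point, the entropy and Rozovskii's formula are all read from the expansion \eqref{eq:Lambda}.

\paragraph{What is borrowed.}
Conditioning on all the summands but the largest is the idea of the simulation estimator of Asmussen and Kroese \cite{AK06}, whose relative error for fixed $n$ was shown to vanish in \cite{HK09}. We add the floor $r$ and prove a moment bound that is uniform in~$n$. The lower bound, and the passage from it to total variation, are those of \cite{AL09,AL11}. Lemma~\ref{lem:chernoff} is the simplest inequality of Fuk--Nagaev type; compare \cite{N79} and \cite[Lem.~2.1]{DDS08}. Section~\ref{sec:coll} follows Cram\'er's method, combined as in \cite{BBY} with the Berry--Esseen inequality and with the symmetrisation of \cite[\S50]{GK54}. Expanding the Laplace transform in a complex domain is familiar from mod-Gaussian convergence \cite{FMN16}.

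\paragraph{What is quoted.}
We use the facts recalled in the introduction, the Berry--Esseen inequality \cite[Ch.~XVI.5]{F71}, and three textbook properties of regularly varying functions: Potter's bound, Karamata's integration theorem and asymptotic inversion \cite[\S1.5]{BGT}. No large deviation result is used.

\section{Proofs of the big-jump estimate and of the conditional laws}\label{sec:jump}

The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. Inequalities are meant for large $n$. Since we may pass to subsequences, we always assume that either $x_n/n\to0$ or $x_n\ge cn$.

In Sections~\ref{sec:jump} and~\ref{sec:coll} we subtract $\mu$ from every summand and keep the names $\xi,\xi_i,S_n,M_n,R_n,\nu_n$, so that $\E[\xi]=0$. The functions $F,q,H$ are unchanged. We write $a:=a_n$, $r:=r_n-\mu$ and
\[
\begin{array}{llll}
\text{integral setting:}& x:=x_n, & \Delta:=[0,\infty), & f(y):=\P(\xi\ge y);\\[3pt]
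\text{local setting:}& x:=x_n+\lfloor b_n\rfloor-b_n,\quad & \Delta:=\{0\}, & f(y):=\P(y\le\xi<y+1).
\end{array}
\]
The big-jump event is now $\{M_n>r\}$, and in both settings
\begin{equation}\label{eq:cond}
E_n=\{S_n\in x+\Delta\},\qquad \P(E_n\mid\xi_1,\ldots,\xi_{n-1})=f(x-S_{n-1}).
\end{equation}
Indeed, in the local setting $x-S_{n-1}$ lies in the lattice $\Z-\mu$ that carries $\xi$.

\subsection{Some preliminary estimates}

\begin{claim}\label{cl:f}
We have $f(y')\sim f(y)$ whenever $y'\sim y\to\infty$, and $nf(x)\sim p_n$. Moreover,
\begin{equation}\label{eq:poly}
f(y)\le C\Big(1+\frac{z}{y\vee1}\Big)^{c}f(z)\qquad\text{for all }y\in\R\text{ and all large }z.
\end{equation}
\end{claim}

\begin{proof}
The first two assertions follow from the uniform form of \eqref{eq:irv}. That form is obvious for a monotone function, and Appendix~\ref{app:uct} recalls its proof in general. Hence there are $\eta>0$ and $y_0\ge1$ such that $0<f(y)\le2f(y')$ for $y_0\le y\le y'\le(1+\eta)y$. Iterating gives \eqref{eq:poly} for $y_0\le y\le z$. For $y<y_0$ use $f(y)\le1\le Cf(y_0)$. For $y>z$ use monotonicity or \eqref{eq:mono}.
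\end{proof}

We need two non-increasing functions of $y>0$, both tending to $0$ at infinity:
\[
h(y):=\E\big[\min(|\xi|,\xi^2/y)\big],\qquad \tau(y):=\E\big[\min(|\xi/y|,|\xi/y|^3)\big].
\]

\begin{claim}\label{cl:tau}
If $g$ is regularly varying of index $-2$ and $\P(|\xi|>y)=o(g(y))$, then $\tau(y)=o(g(y))$. In particular, $\tau(y)=o(\sigma^2(y)/y^2)$ and $h(y)\sim\sigma^2(y)/y$.
\end{claim}

\begin{proof}
We have
\[
\tau(y)=\frac3{y^3}\int_0^yt^2\,\P(|\xi|>t)\dd t+\frac1y\int_y^\infty\P(|\xi|>t)\dd t .
\]
By Karamata's theorem, $\int^yt^2g(t)\dd t\sim y^3g(y)\to\infty$ and $\int_y^\infty g(t)\dd t\sim yg(y)$. This proves the first assertion. For the others, use \eqref{eq:feller} and $0\le h(y)-\sigma^2(y)/y\le y\tau(y)$.
\end{proof}

The definitions of $a_n$ and $r_n$ therefore say that
\begin{equation}\label{eq:scales}
nh(a)\sim a,\qquad\text{and}\qquad nh(r)\sim x\quad\text{if }x/n\to0 .
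\end{equation}
When $x/a\to\infty$, it follows that for some constant $K\ge1$,
\begin{equation}\label{eq:K}
r\le a\qquad\text{and}\qquad nh\big(K(r\vee1)\big)\le x/4 .
\end{equation}
Indeed, if $x/n\to0$ then $h(r)>h(a)$, and $K=5$ works. If $x\ge cn$ then $r$ is bounded, and any $K$ with $h(K)\le c/4$ works.

\begin{lemma}\label{lem:chernoff}
For all $m\le n$, $y>0$ and $t\in\R$,
\[
\P(S_m\ge t,\,M_m\le y)\le\exp\Big(\frac{nh(y)-t}{y}\Big).
\]
\end{lemma}

\begin{proof}
For every real $u$ we have $e^u\ind_{\{u\le1\}}\le1+u+\min(|u|,u^2)$. Since $\E[\xi]=0$, this gives $\E[e^{\xi/y}\ind_{\{\xi\le y\}}]\le1+h(y)/y\le e^{h(y)/y}$. Now apply Markov's inequality to $e^{S_m/y}\ind_{\{M_m\le y\}}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:jump}}

Put $\ell:=\sqrt{ax}$, so that $a\ll\ell\ll x$, and let
\[
G:=\Big\{y\in\R^{n-1}:\ \Big|\sum_iy_i\Big|\le\ell,\ \max_i|y_i|\le\ell\Big\}.
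\]
The central limit theorem, \eqref{eq:feller} and Claim~\ref{cl:f} give
\[
\nu_n(G)\to1,\qquad \gep_n:=\sup_{|t|\le\ell}\Big|\frac{f(x+t)}{f(x)}-1\Big|\to0 .
\]

\emph{Upper bound.} Let $V:=\max\{x-S_{n-1},M_{n-1},r\}$, which is independent of $\xi_n$. If $E_n$ occurs and $\xi_n=M_n>r$, then $\xi_n\in V+\Delta$. By exchangeability,
\begin{equation}\label{eq:AK}
\P(E_n,\,M_n>r)\le n\,\E[f(V)] .
\end{equation}
Set $U:=x/(V\vee1)$, fix $u\ge2$ and let $y:=x/u$. The event $\{U\ge u\}$ is empty if $y<r\vee1$. Otherwise it is contained in $\{S_{n-1}\ge x/2,\ M_{n-1}\le Ky\}$, and $nh(Ky)\le x/4$ by \eqref{eq:K}. Lemma~\ref{lem:chernoff} then yields
\begin{equation}\label{eq:Utail}
\P(U\ge u)\le e^{-u/(4K)}\qquad\text{for all }u\ge2 .
\end{equation}
By \eqref{eq:poly} we have $f(V)/f(x)\le C(1+U)^c$, so $f(V)/f(x)$ is bounded in $L^2$. When $(\xi_1,\ldots,\xi_{n-1})\in G$ we have $|V-x|\le\ell$. The Cauchy--Schwarz inequality therefore gives
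\[
\frac{\E[f(V)]}{f(x)}\le1+\gep_n+C\,\nu_n(G^c)^{1/2}=1+o(1).
\]
If $x\ge cn$, then \eqref{eq:K} also holds with $r$ replaced by $-\infty$. The same lines then show that $\P(E_n)\le(1+o(1))nf(x)$.

\medskip
\emph{Lower bound.} For a Borel set $B\subset\R^{n-1}$, let $A_i:=E_n\cap\{(\xi_j)_{j\ne i}\in B\cap G\}$. On $A_i$ we have $\xi_i\ge x-\ell$, while the other summands lie in $[-\ell,\ell]$. Hence $A_1,\ldots,A_n$ are disjoint, and on $A_i$ we have $M_n>r$ and $R_n=(\xi_j)_{j\ne i}$. By \eqref{eq:cond},
\begin{equation}\label{eq:lower}
\P(E_n,\,M_n>r,\,R_n\in B)\ge(1-\gep_n)\,nf(x)\,\nu_n(B\cap G).
\end{equation}
The choice $B=\R^{n-1}$ matches the upper bound.

The two alternative events in the proposition are contained in $\{M_n>r\}$, so they only need a lower bound. In the local setting, $|M_n-x|\le\ell$ on each $A_i$. In the integral setting, use instead the disjoint events $\{\xi_i\ge x+\ell,\ (\xi_j)_{j\ne i}\in G\}\subset E_n$, each of which has probability $f(x+\ell)\nu_n(G)\sim f(x)$.\qed

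\subsection{Proof of \texorpdfstring{\eqref{eq:tv0}--\eqref{eq:tvs}}{the conditional limits} in Theorem~\ref{thm:main}}

Call $\nu_n^>$ and $\nu_n^\le$ the conditional laws in \eqref{eq:tv0} and \eqref{eq:tv1}. Dividing \eqref{eq:lower} by $\P(E_n,M_n>r)\sim nf(x)$ gives $\nu_n^>(B)\ge\nu_n(B)-o(1)$ uniformly in $B$. This is \eqref{eq:tv0}.

On $E_n\cap\{M_n\le r\}$ the deleted coordinate is at most $r$, so the others add up to at least $x-r>\ell$. Thus $\nu_n^\le(G)=0$, while $\nu_n(G)\to1$. This is \eqref{eq:tv1}.

Finally, $\LL(R_n\mid E_n)=s_n\nu_n^>+(1-s_n)\nu_n^\le$, where $s_n:=\P(M_n>r\mid E_n)\to s$ by Proposition~\ref{prop:jump}. The distance of this mixture to $\nu_n$ is at most $1-s_n+o(1)$ by \eqref{eq:tv0}. Testing on $G$ shows that it is at least $\nu_n(G)-s_n$. This proves \eqref{eq:tvs}.\qed

\section{Proofs of the results on the collective term}\label{sec:coll}

\subsection{Proof of Proposition~\ref{prop:coll}}

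Write $v:=\sigma^2(r)/r^2$, $k:=nv$ and $\tau:=\tau(r)$. Then $r\to\infty$, $k\sim x/r$ and $\tau=o(v)$. By \eqref{eq:scales} we have $r\le2a$, so $n\sigma^2(r)\le(1+o(1))a^2$ and
\begin{equation}\label{eq:k}
k\sim\frac{(x/r)^2}{k}=\frac{x^2}{n\sigma^2(r)}\ge(1+o(1))\frac{x^2}{a^2}\ge\frac12 .
\end{equation}

\emph{Step 1: the expansion.} For complex $z$ with $\operatorname{Re}z>0$ and $|z|<3$, and for real $y$,
\[
\Big|e^{zy}\ind_{\{y\le1\}}-1-zy-\tfrac12z^2y^2\ind_{\{|y|\le1\}}\Big|\le C\min(|y|,|y|^3).
\]
Substitute $y=\xi/r$ and take expectations. Jensen's inequality gives $v\le\tau^{2/3}$, so $v^2=O(\tau)$, and we obtain, uniformly on this half-disc,
\begin{equation}\label{eq:Lambda}
\Lambda(z):=\log\E\big[e^{z\xi/r}\ind_{\{\xi\le r\}}\big]=\tfrac12vz^2+O(\tau).
\end{equation}
As $\Lambda$ is holomorphic there, Cauchy's estimates give $\Lambda'(z)=vz+o(v)$ and $\Lambda''(z)=v+o(v)$ uniformly on $[\frac12,2]$. So the equation $n\Lambda'(\theta)=x/r$ has a solution $\theta=\theta_n\to1$. By convexity of $\Lambda$ on $(0,\infty)$,
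\begin{equation}\label{eq:H}
nH(x/n)=\max_{1/2\le z\le2}\big\{zx/r-n\Lambda(z)\big\}=\theta x/r-n\Lambda(\theta)\sim k/2 .
\end{equation}
The same formula applies to $x_n=x+O(1)$, so $nH(x_n/n)=nH(x/n)+O(1/r)$. In view of \eqref{eq:k}, this proves the assertion on $H$.

\medskip
\emph{Step 2: the change of measure.} Under $\P^*$, let the $\xi_i$ be i.i.d.\ with density $e^{\theta y/r-\Lambda(\theta)}\ind_{\{y\le r\}}$ with respect to $\LL(\xi)$, and put $Z:=(S_n-x)/r$. Then
\begin{equation}\label{eq:tilt}
\P(S_n\in x+\Delta,\,M_n\le r)=e^{-nH(x/n)}\,\E^*\big[e^{-\theta Z}\ind_{\{Z\in\Delta\}}\big].
\end{equation}
Under $\P^*$, the variable $Z$ is centered with variance $\kappa:=n\Lambda''(\theta)\sim k$. Moreover $\E^*[|\xi_1/r|^3]\le C\tau$, because $|y|^3e^{\theta y}\ind_{\{y\le1\}}\le C\min(|y|,|y|^3)$, and centering multiplies this moment by at most $8$. The Berry--Esseen inequality gives
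\begin{equation}\label{eq:BE}
\sup_t\big|\P^*(Z\le t)-\Phi(t/\sqrt\kappa)\big|\le Cn\tau\kappa^{-3/2}=o(k^{-1/2}).
\end{equation}
Consequently,
\[
\E^*\big[e^{-\theta Z}\ind_{\{Z\ge0\}}\big]=\int_0^\infty\theta e^{-\theta t}\,\P^*(0\le Z\le t)\dd t=\psi(\theta\sqrt\kappa)+o(k^{-1/2})\sim\psi(\sqrt k).
\]
The last step uses $k\ge\frac12$ and the fact that $\psi$ is positive and continuous, with $t\psi(t)\to1/\sqrt{2\pi}$. This proves \eqref{eq:collint}.

\medskip
\emph{Step 3: the lattice case.} Let $D:=r\sqrt k=\sqrt{n\sigma^2(r)}$ and $\varphi(t):=\E^*[e^{it\xi_1}]$. By \eqref{eq:tilt}, we must show that
\[
D\,\P^*(Z=0)=\frac1{2\pi}\int_{-\pi D}^{\pi D}\E^*\big[e^{iuZ/\sqrt k}\big]\dd u\longrightarrow\frac1{\sqrt{2\pi}} .
\]
The integrand tends to $e^{-u^2/2}$ by \eqref{eq:BE}. Its modulus is $|\varphi(t)|^n$, where $t=u/D$.

Suppose first that $0<|t|\le\delta$, with $\delta$ small and fixed, and let $w:=\min(r,1/|t|)$. The tilting density is bounded below on $[-r,r]$, so
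\[
1-|\varphi(t)|^2=\E^*\big[1-\cos t(\xi_1-\xi_2)\big]\ge ct^2\,\E\big[(\xi_1-\xi_2)^2\ind_{\{|\xi_1|,|\xi_2|\le w\}}\big]\ge ct^2\sigma^2(w).
\]
The last inequality holds because the expectation is equivalent to $2\sigma^2(w)$ as $w\to\infty$. Potter's bound gives $\sigma^2(w)\ge c(w/r)\sigma^2(r)$, whence
\[
n\big(1-|\varphi(t)|^2\big)\ge cu^2\min\big(1,\sqrt k/|u|\big)\ge c\min(u^2,|u|).
\]
Dominated convergence therefore applies on $|u|\le\delta D$.

The tilting density tends to $1$ pointwise, so by Scheff\'e's lemma $\varphi(t)\to\E[e^{it\xi}]$ uniformly in~$t$. As the maximal span is $1$, we get $|\varphi(t)|\le1-c$ for $\delta\le|t|\le\pi$. This range contributes at most $D(1-c)^n$, which vanishes since $D=O(a)=O(n)$. This proves \eqref{eq:collloc}.\qed

\subsection{Proof of Theorem~\ref{thm:roz}}

Write $L:=L_n$, $\omega:=\omega_n$ and $u:=x/a$, and let $f(y)=\P(\xi\ge y)$. It suffices to prove \eqref{eq:roz} along sequences $x=x_n\ge a_n$. If $u$ is bounded, it follows from the central limit theorem, since $nf(a)\to0$. We therefore assume that $u\to\infty$ and, passing to a subsequence, that $u=O(\sqrt L)$ or $u\ge2\sqrt L$. By the definition of $q$,
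\begin{equation}\label{eq:fa}
nf(a)\sim q(a)=e^{-L}.
\end{equation}

\emph{Step 1: a consequence of \eqref{eq:R}.} We show that
\begin{equation}\label{eq:tau0}
n\P(|\xi|>\eta\omega)\le n\tau(\eta\omega)\longrightarrow0\qquad\text{for every fixed }\eta>0 .
\end{equation}
By \eqref{eq:poly}, $\log q(\lambda y)-\log q(y)=O(1)$ for each fixed $\lambda$. Since $|\log q|$ tends to infinity, it is slowly varying. Thus $(\omega_n)$, like $(a_n)$, is regularly varying of index $\frac12$. By asymptotic inversion, $N(y):=\min\{m:2\omega_m>y\}$ is regularly varying of index $2$, and $N(2\omega_n)\sim n$.

From \eqref{eq:poly} and \eqref{eq:fa} we get $nf(\omega)\le CL^ce^{-L}\to0$. Together with the first half of \eqref{eq:R}, this gives $n\P(|\xi|>2\omega_n)\to0$. Hence
\[
\P(|\xi|>y)\le\P\big(|\xi|>2\omega_{N(y)-1}\big)=o(1/N(y)),
\]
and Claim~\ref{cl:tau} with $g=1/N$ yields \eqref{eq:tau0}.

\medskip
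\emph{Step 2: the range $u=O(\sqrt L)$.} Here $x/n\to0$. The second half of \eqref{eq:R} gives $nh(\omega)\sim a^2/\omega=a\sqrt L\ge cx$, so $r\ge c\omega$ by \eqref{eq:scales}. By \eqref{eq:tau0}, it follows that $n\tau(r)\to0$ and
\[
n|\sigma^2(r)-\sigma^2(\omega)|\le(r\vee\omega)^2\,n\P(|\xi|>r\wedge\omega)=o(r^2).
\]
Using \eqref{eq:R} again, we find $k=a^2/r^2+o(1)$. The expansion \eqref{eq:Lambda} becomes
\[
n\Lambda(z)=\frac{a^2z^2}{2r^2}+o(1)\qquad\text{uniformly on }[\tfrac12,2].
\]
Since $x/r\sim k\sim a^2/r^2$, we have $xr/a^2\to1$, $k\sim u^2$ and $n\sigma^2(r)\sim a^2$. The quadratic $zx/r-a^2z^2/(2r^2)$ has maximum $u^2/2$, attained at $z=xr/a^2\in[\frac12,2]$. So \eqref{eq:H} gives $nH(x/n)=u^2/2+o(1)$.

The right-hand sides of \eqref{eq:collint} and \eqref{eq:collloc} are therefore equivalent to $\overline\Phi(u)$ and $a^{-1}\Phi'(u)$. Adding Proposition~\ref{prop:jump} proves \eqref{eq:roz} in this range. It also proves \eqref{eq:rozloc}: in the local setting $\xi$ charges all large lattice points, so it has maximal span $1$, and $u^2=x_n^2/a^2+o(1)$.

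\medskip
\emph{Step 3: the range $u\ge2\sqrt L$.} By \eqref{eq:poly} and \eqref{eq:fa},
\[
nf(x)\ge cu^{-C}e^{-L}\ge cu^{-C}e^{-u^2/4}\gg e^{-u^2/3}\ge\overline\Phi(u).
\]
It remains to see that $\P(S_n\ge x)\sim nf(x)$. If $x\ge cn$, this is part of Proposition~\ref{prop:jump}. If $x/n\to0$, then \eqref{eq:tilt}, \eqref{eq:H} and \eqref{eq:k} give
\[
\P(S_n\ge x,\,M_n\le r)\le e^{-nH(x/n)}\le e^{-u^2/3}=o(nf(x)),
\]
and Proposition~\ref{prop:jump} again concludes. This completes the proof of Theorem~\ref{thm:roz}, and with it that of Theorem~\ref{thm:main}.\qed

\appendix

\section{Discussion of the assumptions on the right tail}

\subsection{Uniformity in \texorpdfstring{\eqref{eq:irv}}{the definition}}\label{app:uct}

If $f$ is measurable and satisfies \eqref{eq:irv}, then $f(y')\sim f(y)$ whenever $y'\sim y\to\infty$. This is known \cite{C94}, and we recall the classical argument.

Put $\chi(t):=\log f(e^t)$. Given $\gep>0$, choose $\delta>0$ such that $\limsup_{t\to\infty}|\chi(t+u)-\chi(t)|<\gep$ for each $u\in(0,\delta)$. By dominated convergence, the set $B_t:=\{w\in(t,t+\delta):|\chi(w)-\chi(t)|<\gep\}$ has measure larger than $3\delta/4$ for large $t$. If $|t-t'|<\delta/2$, the sets $B_t$ and $B_{t'}$ lie in an interval of length $3\delta/2$, so they meet. Hence $|\chi(t)-\chi(t')|<2\gep$.

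\subsection{About condition \texorpdfstring{\eqref{eq:mono}}{of almost monotonicity}}

\begin{example}\label{ex:mono}
Let $\xi$ be supported on the integers of absolute value at least $2$, with
\[
\P(\xi=-y)=c_0y^{-4},\qquad \P(\xi=y)=c_0y^{-\gamma(y)},\qquad \gamma(y):=25+20\cos(\pi\log_2\log_2y),
\]
for $y\ge2$. The variance is finite. Also $\gamma(y)\log y$ is a Lipschitz function of $\log y$, so \eqref{eq:irv} holds. Take $x_n=n$ and restrict to $n=2^{4^j}$, for which $\gamma(n)=45$ and $\gamma(n^2)=5$.

The event $E_n\cap\{M_n>r_n\}$ occurs if $\xi_1=n^2$, the last $n-2$ summands add up to within $n$ of $b_n$, and $\xi_2$ takes the one value, close to $-n^2$, that makes the sum correct. So this event has probability at least $cn^{-10}n^{-8}$. On the other hand, let $G$ be the typical set of Section~\ref{sec:jump}, translated by $\mu$. On $E_n\cap\{R_n\in G\}$ the deleted coordinate is determined by the others and equals $n+o(n)$, so $\P(E_n,\,R_n\in G)\le Cn\cdot n^{-45}$. Along this subsequence, the distance in \eqref{eq:tv0} therefore tends to $1$.
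\end{example}

\end{document}
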